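\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{con}[theo]{Conjecture}

\newcommand{\co}{{\rm co}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{The Complete Intersection Theorem in $\ell_2$-Norm\\ and for Convex Functions of the Codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a family $\cF\subseteq\binom{[n]}k$ and a real $p\ge1$, let $\co_p(\cF)$ be the sum of $d(E)^p$ over all $(k-1)$-sets $E$, where $d(E)$ counts the members of $\cF$ containing $E$. Wu and Zhang proved that a full $t$-star maximizes $\co_2$ among $t$-intersecting families when $n\ge(t+1)(k-t+1)$. Cao, Lu and Zhang extended this to $p\ge2$ in the same range and left smaller $n$ open.

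We solve the problem in $\ell_2$-norm for all $n,k,t$. For $1\le t<k$ and $n>2k-t$, every extremal family is isomorphic to a Frankl family
\[\cA_r=\Big\{F\in\binom{[n]}k:|F\cap[t+2r]|\ge t+r\Big\},\]
and we determine the optimal $r$. It may differ from the one in the Ahlswede--Khachatrian Theorem. For example, if $t\ge2$ and $k\ge2t+6$, then the star is extremal exactly when $n\ge(t+1)(k-t)+1$.

We also prove that, for $n\ge2k-t+13$, a Frankl family maximizes $\sum_E\phi(d(E))$ for every non-decreasing convex function $\phi$. This covers $\co_p$ for all real $p\ge1$.
\end{abstract}

\section{Introduction}

A Tur\'an-type problem usually measures a hypergraph by its number of edges. Balogh, Clemen and Lidick\'y \cite{BCL} proposed to measure it by the $\ell_2$-norm of its codegree vector, which also records how unevenly the edges are spread. We study this measure, and its convex relatives, for $t$-intersecting families.

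Write $[m,n]=\{m,m+1,\dots,n\}$ and $[n]=[1,n]$. For $\cF\subseteq\binom{[n]}k$ and $E\in\binom{[n]}{k-1}$, the \emph{codegree} of $E$ is $d(E)=|\{F\in\cF:E\subseteq F\}|$. For a real function $\phi$ on $[0,n-k+1]$, put
\[\co_\phi(\cF)=\sum_{E\in\binom{[n]}{k-1}}\phi(d(E)).\]
We write $\co_p$ when $\phi(d)=d^p$, so that $\co_1(\cF)=k|\cF|$. The family $\cF$ is \emph{$t$-intersecting} if any two of its members share at least $t$ points. The following question was raised by Zhou and Yuan; see \cite[Section 1]{CLZ}.

\begin{problem}\label{prob}
Given $n,k,t$ and $p$, determine the maximum of $\co_p(\cF)$ over all $t$-intersecting families $\cF\subseteq\binom{[n]}k$.
\end{problem}

The problem is trivial if $k=t$ or $n\le2k-t$, so throughout the paper we assume
\[1\le t<k\qquad\text{and}\qquad n>2k-t.\]
The natural candidates are the \emph{Frankl families} \cite{Fra}
\[\cA_r=\Big\{F\in\binom{[n]}k:|F\cap[t+2r]|\ge t+r\Big\},\qquad 0\le r\le k-t.\]
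Here $\cA_0$ is the full $t$-star. Every codegree of $\cA_r$ is $0$, $r+1$ or $n-k+1$, and if $\phi(0)=0$ then
\[\co_\phi(\cA_r)=\phi(n-k+1)\sum_{i\ge t+r}\binom{t+2r}{i}\binom{n-t-2r}{k-1-i}+\phi(r+1)\binom{t+2r}{r+1}\binom{n-t-2r}{k-t-r}.\]

For $p=1$, Erd\H os, Ko and Rado \cite{EKR} showed that the star is optimal for large $n$. Frankl \cite{Fra} (for $t\ge15$) and Wilson \cite{Wil} found the exact range $n\ge(t+1)(k-t+1)$. The remaining cases are settled by the Complete Intersection Theorem.

\begin{theo}[Ahlswede--Khachatrian, \cite{AK}]\label{AK}
If $\cF\subseteq\binom{[n]}k$ is $t$-intersecting, then $|\cF|\le\max_{0\le r\le k-t}|\cA_r|$.
\end{theo}

For $p=2$ and $t=1$, Brooks and Linz solved the problem with the help of an inequality of Bey \cite{Bey}.

\begin{theo}[Brooks--Linz, \cite{BL}]\label{BL}
Let $t=1$ and $n\ge2k$. If $\cF\subseteq\binom{[n]}k$ is intersecting, then $\co_2(\cF)\le\co_2(\cA_0)$. Equality holds exactly when $\cF\cong\cA_0$, or $n=2k$ and $\cF\cong\cA_{k-1}=\binom{[2k-1]}k$.
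\end{theo}

Their conjecture for general $t$ was proved by Wu and Zhang, whose bound is the case $p=2$ of the next theorem. The extension to $p>2$ is due to Cao, Lu and Zhang, who also completed the list of equality cases for $p=2$.

\begin{theo}[Wu--Zhang, \cite{WZ}; Cao--Lu--Zhang, \cite{CLZ}]\label{WZ}
Let $p\ge2$ and $n\ge(t+1)(k-t+1)$. If $\cF\subseteq\binom{[n]}k$ is $t$-intersecting, then $\co_p(\cF)\le\co_p(\cA_0)$.
\end{theo}

There are related results for non-trivial families \cite{BL2,WZ} and for cross-intersecting families \cite{WW}. For $n<(t+1)(k-t+1)$, Problem \ref{prob} is stated as open in \cite{CLZ}, where it is noted that another Frankl family may then be extremal.

Our first result solves Problem \ref{prob} for $p=2$ and every $n$. For $r\in[k-t]$, put
\begin{align*}
g(r)={}&\frac{k(k-t+1)(n-2k+t-1)}{k-t+1-r}-\frac{(t-1)\big(k+(k-t)(n-k)\big)}{r}\\
&+2(k-t+1-2r)+(n-2k)(n-2k+2t+1),
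\end{align*}
and let $r^*$ be the number of $r\in[k-t]$ with $g(r)<0$.

\begin{theo}\label{main1}
Let $1\le t<k$ and $n>2k-t$. If $\cF\subseteq\binom{[n]}k$ is $t$-intersecting, then
\[\co_2(\cF)\le\max_{0\le r\le k-t}\co_2(\cA_r).\]
For $(t,n)\ne(1,2k)$, equality holds if and only if either $\cF\cong\cA_{r^*}$, or $r^*<k-t$, $g(r^*+1)=0$ and $\cF\cong\cA_{r^*+1}$.
\end{theo}

In particular, we obtain the exact range of the Erd\H os--Ko--Rado Theorem in $\ell_2$-norm. It is in general larger than the range of Theorem \ref{WZ}.

\begin{coro}\label{star}
Let $1\le t<k$, $n>2k-t$ and $(t,n)\neq(1,2k)$.

{\rm(i)} The full $t$-star maximizes $\co_2$ among $t$-intersecting families if and only if $g(1)\ge0$. In that case it maximizes $\co_p$ for every real $p\ge2$. If $g(1)>0$, it is the only maximizer up to isomorphism.

{\rm(ii)} If $n\ge(t+1)(k-t+1)$, then $g(1)\ge0$.

{\rm(iii)} If $t\ge2$ and $k\ge2t+6$, then $g(1)>0$ for $n\ge(t+1)(k-t)+1$, and $g(1)<0$ for all smaller $n$.
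\end{coro}

Our second result treats all convex functions at once.

\begin{theo}\label{main2}
Let $1\le t<k$, $(t,n)\ne(1,2k)$ and
\[n\ge\min\{2k-t+13,\ (t+1)(k-t+1)\}.\]
Let $\phi$ be non-decreasing and convex. If $\cF\subseteq\binom{[n]}k$ is $t$-intersecting, then
\[\co_\phi(\cF)\le\max_{0\le r\le k-t}\co_\phi(\cA_r).\]
If $\phi$ is strictly increasing and strictly convex, then equality holds if and only if $\cF$ is isomorphic to a family $\cA_r$ attaining the maximum.
\end{theo}

Thus Problem \ref{prob} is solved for all real $p\ge1$, apart from at most twelve values of $n$ for each pair $(k,t)$. Theorems \ref{AK} and \ref{main1} cover these values when $p\in\{1,2\}$. We do not settle them for general $p$.

\medskip
{\bf Remark.} The optimal $r$ depends on $p$. For $(n,k,t)=(25,10,2)$, we have
\[|\cA_0|=490314<519384=|\cA_1|,\qquad \co_2(\cA_0)=63740820>63566400=\co_2(\cA_1).\]
Hence an extremal family in $\ell_2$-norm need not have maximum size. The proofs of Theorem \ref{WZ} estimate $|\cF|$ and $\sum_E\binom{d(E)}2$ separately, and such separate estimates cannot be sharp here.

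\medskip
We use the shift operation \cite{EKR} and the two exchange operations of Ahlswede and Khachatrian, which come from the generating set method \cite{AK} and the pushing--pulling method \cite{AK2}. We combine them as in Filmus's proof of the weighted theorem \cite{Fil}. The idea of replacing $\phi$ by a majorant that is exact on the expected extremal family is taken from \cite{CLZ}. The new ingredients are exact formulas for the average change of $\co_\phi$ under the two exchanges, and a majorant adapted to all Frankl families simultaneously.

Sections 2 and 3 develop the operations. Theorem \ref{main1} and Corollary \ref{star} are proved in Section 4, and Theorem \ref{main2} in Section 5. Section 6 discusses the remaining cases.

\section{The left-compression operation}

We write $A+z=A\cup\{z\}$ and $A-z=A\setminus\{z\}$, and we fix the notation
\[\tau=t-1\ge0,\qquad \mu=n-2k+t-1\ge0,\qquad M=n-k+1.\]
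For a function $\phi$ on $[0,M]$, let $\delta_j=\phi(j)-\phi(j-1)$. We call $\phi$ \emph{admissible} if $\phi(0)=0$ and $0<\delta_1\le\delta_2\le\dots\le\delta_M$. A family is \emph{$\phi$-extremal} if it maximizes $\co_\phi$ among the $t$-intersecting subfamilies of $\binom{[n]}k$. For admissible $\phi$, adding a set to a family strictly increases $\co_\phi$.

For $i<j$, the shift ${\rm S}_{ij}$ replaces $F\in\cF$ by $F-j+i$ whenever $j\in F$, $i\notin F$ and $F-j+i\notin\cF$. A family fixed by all these shifts is \emph{left-compressed}. Shifts preserve the $t$-intersecting property, and finitely many of them make any family left-compressed \cite{EKR}. The inequality in the next lemma is a standard convexity argument; for $\co_2$ it appears in \cite{WZ}.

\begin{lemma}\label{shift}
Let $\phi$ be admissible and $\cF\subseteq\binom{[n]}k$. Then $\co_\phi({\rm S}_{ij}\cF)\ge\co_\phi(\cF)$. If $\phi$ is strictly convex, equality holds, and ${\rm S}_{ij}\cF\cong\cA_r$, then $\cF\cong\cA_r$.
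\end{lemma}

\begin{proof}
Let $\mathcal X$ consist of the $(k-1)$-sets $A\subseteq[n]\setminus\{i,j\}$ with $A+i\in\cF$ and $A+j\notin\cF$. Define $\mathcal Y$ in the same way with $i$ and $j$ interchanged. The shift replaces $A+j$ by $A+i$ for $A\in\mathcal Y$. It does not change the codegree of a set containing both or neither of $i,j$.

Suppose that a $(k-2)$-set $G\subseteq[n]\setminus\{i,j\}$ lies in $f_1$ members of $\mathcal X$ and $f_2$ members of $\mathcal Y$. Then, for some $e\ge0$, the pair $(d(G+i),d(G+j))$ changes from $(e+f_1,e+f_2)$ to $(e+f_1+f_2,e)$. The inequality follows by convexity. If $\phi$ is strictly convex, equality forces $f_1f_2=0$ for every $G$.

For the last assertion, let ${\rm S}_{ij}\cF=\{F:|F\cap Z|\ge t+r\}$ with $|Z|=t+2r$. We may assume $\mathcal Y\ne\emptyset$. Then $i\in Z$ and $j\notin Z$, and $\mathcal X\cup\mathcal Y$ consists of all $(k-1)$-subsets of $[n]\setminus\{i,j\}$ with exactly $t+r-1$ points in $Z$. This collection is connected under exchanges of one point. Since $f_1f_2=0$ for every $G$, no such exchange leads from $\mathcal Y$ to $\mathcal X$. Hence $\mathcal X=\emptyset$, and the transposition $(i\ j)$ maps $\cF$ to ${\rm S}_{ij}\cF$.
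\end{proof}

Applying the lemma along a sequence of shifts gives the following.

\begin{coro}\label{compressed}
Let $\phi$ be admissible. Then some $\phi$-extremal family is left-compressed. If $\phi$ is strictly convex and every left-compressed $\phi$-extremal family is a Frankl family, then every $\phi$-extremal family is isomorphic to a Frankl family.
\end{coro}

\section{The generating set and pushing--pulling}

In this section $\phi$ is admissible. For a non-empty interval $I\subseteq[M]$, define
\[m(I)=\frac1{|I|}\sum_{j\in I}\delta_j,\qquad x(I)=\delta_{\max I}-m(I),\qquad y(I)=m(I)-\delta_{\min I}.\]
Then $m(I)>0$ and $x(I),y(I)\ge0$. For $r\in[k-t]$, put
\[a_r=r+\tau,\qquad b_r=k-a_r,\qquad c_r=b_r+\mu,\qquad \Delta_r=rc_r-a_rb_r=r\mu-b_r\tau.\]
The numbers $a_r,b_r,c_r$ are positive, and $r+c_r+1=M$. Let $I_r=[1,r+1]$ and $J_r=[r+1,M]$. For intervals $I\subseteq I_r$ and $J\subseteq J_r$, define
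\begin{equation}\label{Gamma}
\Gamma_r(I,J)=\frac{\Delta_r}{a_r}\,m(J)+\frac{a_r+r}{a_r}\,y(J)+\frac{\Delta_r}{b_r}\,m(I)-\frac{b_r+c_r}{b_r}\,x(I),
\end{equation}
and write $\Gamma_r=\Gamma_r(I_r,J_r)$. This expression governs both exchange operations. We say that $r$ is
\begin{itemize}
\item \emph{contracting} if $\Gamma_r\ge0$ and $\Gamma_r(I,J_r)>0$ for every interval $I\subsetneq I_r$;
\item \emph{expanding} if $\Gamma_r\le0$ and $\Gamma_r(I_r,J)<0$ for every interval $J\subsetneq J_r$.
\end{itemize}

Let $\cF$ be a non-empty left-compressed $t$-intersecting family. A \emph{break} of $\cF$ is a point $z\in[n-1]$ such that $\cF$ is not invariant under the transposition $(z\ z+1)$. Since $n>2k-t$, we have $\cF\ne\binom{[n]}k$, so $\cF$ has a break.

\subsection{The largest break}

Let $s$ be the largest break of $\cF$, and put $P=[s-1]$ and $Q=[s,n]$. A \emph{trace} is a set $B\subseteq P$ whose \emph{block} $\cD(B)=\{F\in\binom{[n]}k:F\cap P=B\}$ is non-empty. A trace is \emph{full} if its block is contained in $\cF$, \emph{absent} if its block is disjoint from $\cF$, and \emph{critical} otherwise. The sets $B+s$ with $B$ critical play the role of the generating sets containing $s$ in \cite{AK}. Two critical traces $B,B'$, possibly equal, are \emph{partners} if $B\cup B'=P$ and $|B\cap B'|=t-1$.

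The next lemma is essentially from \cite{AK}. We prove it in the form we need.

\begin{lemma}\label{structure}
{\rm(i)} There is a critical trace. If $B$ is critical, then $\cF\cap\cD(B)=\{F\in\cD(B):s\in F\}$.

{\rm(ii)} If $B$ is critical, then $B+z$ is full for $z\in P\setminus B$, and $B-z$ is absent for $z\in B$.

{\rm(iii)} If the traces $B,B'$ are not absent and $|F\cap F'|<t$ for some $F\in\cD(B)$ and $F'\in\cD(B')$, then $B$ and $B'$ are partners.
\end{lemma}

\begin{proof}
The family $\cF$ is invariant under all permutations of $Q-s$, but not under all permutations of $Q$. Together with left-compression, this gives (i). In particular, $0<k-|B|<|Q|$ for critical $B$, so the sets in (ii) are traces.

Every member of $\cD(B+z)$ arises from a member of $\cD(B)$ containing $s$ by moving a point of $Q$ to $z$. Every member of $\cD(B-z)$ can be turned into a member of $\cD(B)$ avoiding $s$ by moving a point of $Q$ to $z$. Now (ii) follows from (i) and left-compression.

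For (iii), write $F=B\cup T$ and $F'=B'\cup T'$. We may apply any permutation of $Q$ to both sets. If one of $B,B'$ were full, or if $T\cap T'\ne\emptyset$, a suitable permutation would put both sets in $\cF$. So $B,B'$ are critical, $T,T'$ are disjoint and non-empty, and $|B\cap B'|<t$. We may assume $s\in T$, so that $F\in\cF$. Choose $z'\in T'$. As $F'-z'+s\in\cF$, we have $|B\cap B'|=t-1$. If there were a point $z\in P\setminus(B\cup B')$, then $F'-z'+z\in\cF$ by (ii), and this set would meet $F$ in only $t-1$ points. Hence $B\cup B'=P$.
\end{proof}

Let $\cF^\circ$ be the union of the blocks of the full traces. Let $\cB$ be the collection of critical traces, and let $\cB_a$ consist of those of size $a$. For $C=B-z$ with $z\in B\in\cB$, let $u(C)$ and $v(C)$ be the numbers of points $z'\in P\setminus C$ for which $C+z'$ is full and critical, respectively. Put
\[I(C)=[u(C)+1,\,u(C)+v(C)].\]
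For $q\in P$, define
\[\cF_q=\cF^\circ\cup\bigcup\{\cD(B):B\in\cB,\ q\notin B\}.\]
Two traces avoiding $q$ are not partners, so $\cF_q$ is $t$-intersecting by Lemma \ref{structure}(iii).

\begin{lemma}\label{exchange}
{\rm(i)} If $\mu\ge1$ and $\cF$ is $\phi$-extremal, then $s=t+2r$ for some $r\in[0,k-t]$, and all critical traces have size $t+r-1$.

{\rm(ii)} Suppose that $s=t+2r$ with $r\in[k-t]$ and that all critical traces have size $t+r-1$. Then, with $(a,b,c)=(a_r,b_r,c_r)$,
\begin{equation}\label{right}
\frac1{|P|}\sum_{q\in P}\co_\phi(\cF_q)-\co_\phi(\cF)=\frac{b\binom{b+c}b}{(a+r)(b+c)}\sum_{B\in\cB}\sum_{z\in B}\Gamma_r\big(I(B-z),J_r\big).
\end{equation}
\end{lemma}

\begin{proof}
First let $a$ be any size with $\cB_a\ne\emptyset$. Put
\[r=|P|-a,\quad b=k-a,\quad c=|Q|-b,\quad \beta=\frac b{b+c},\quad N=\binom{b+c}b,\quad J=[r+1,M].\]
Adding sets from the blocks of $\cB_a$ to $\cF^\circ$ affects two kinds of $(k-1)$-sets. By Lemma \ref{structure}(ii), their codegrees in $\cF^\circ$ are as follows:
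\begin{itemize}
\item $B\cup S$, with $B\in\cB_a$ and $S\in\binom Q{b-1}$, has codegree $r$;
\item $C\cup T$, with $C=B-z$, $z\in B\in\cB_a$ and $T\in\binom Qb$, has codegree $u(C)$.
\end{itemize}
No such $C$ is critical. Hence different sizes $a$ affect disjoint collections of $(k-1)$-sets, and their contributions to $\co_\phi$ add up.

Each $C$ arises from exactly $v(C)$ pairs $(B,z)$. Writing $u=u(C)$ and $v=v(C)$, we therefore have
\begin{align*}
X&:=\sum_{B\in\cB_a}\sum_{z\in B}m(I(B-z))=\sum_C\big(\phi(u+v)-\phi(u)\big),\\
X'&:=\sum_{B\in\cB_a}\sum_{z\in B}x(I(B-z))=\sum_Cv\,\delta_{u+v}-X.
\end{align*}
Let $U_a$ be the gain in $\co_\phi$ when all blocks of $\cB_a$ are added to $\cF^\circ$. The two kinds of codegrees rise to $M$ and $u+v$. As $(c+1)\binom{b+c}{b-1}=bN$, we obtain
\[U_a=N\big(|\cB_a|\,b\,m(J)+X\big)>0.\]
Let $V_a$ be the gain when only the members of $\cF$ in these blocks are added. Then $d(B\cup S)$ rises to $M$ if $s\in S$, and to $r+1$ otherwise. Also $d(C\cup T)$ rises to $u+v$ if $s\in T$, and is unchanged otherwise. Since $\binom{b+c-1}{b-1}=\beta N$ and $(c+1)\binom{b+c-1}{b-2}=(b-1)\beta N$,
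\begin{equation}\label{V}
V_a=\beta N\big(|\cB_a|\,(b\,m(J)-y(J))+X\big)\le\beta U_a.
\end{equation}

(i) A partner of a member of $\cB_a$ has size $a'=s+t-2-a$. Suppose $a'\ne a$. If $\cB_{a'}=\emptyset$, we can add all blocks of $\cB_a$ to $\cF$, contrary to extremality. Otherwise we can add the blocks of either size and delete those of the other, by Lemma \ref{structure}(iii). Extremality gives $U_a,U_{a'}\le V_a+V_{a'}$. With $\beta'=(k-a')/|Q|$, inequality (\ref{V}) now yields
\[0<V_a+V_{a'}\le(\beta+\beta')(V_a+V_{a'}).\]
But $\beta+\beta'=1-\mu/|Q|<1$. Hence $a'=a$, which means $a=t+r-1$ and $s=t+2r$. Finally, $r\le k-t$ because $b\ge1$.

(ii) Put $\alpha=r/(a+r)$, and choose $q\in P$ uniformly at random. Each critical block lies in $\cF_q$ with probability $\alpha$. The codegree of $C\cup T$ in $\cF_q$ is $u$ if $q\in C$. Of the other $r+1$ choices of $q$, exactly $v$ give codegree $u+v-1$, and the rest give $u+v$. So the expected gain of $\cF_q$ over $\cF^\circ$ is
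\[N\Big(\alpha|\cB|\,b\,m(J)+\frac{(r+1)X-(X+X')}{a+r}\Big).\]
Subtracting $V_a$, we get
\[N\Big((\alpha-\beta)\big(|\cB|\,b\,m(J)+X\big)+\beta|\cB|\,y(J)-\frac{X'}{a+r}\Big).\]
This equals the right side of (\ref{right}), since $\alpha-\beta=\frac{\Delta_r}{(a+r)(b+c)}$ and there are $a|\cB|$ pairs $(B,z)$.
\end{proof}

\begin{coro}\label{sign}
For $r\in[k-t]$, the difference $\co_\phi(\cA_{r-1})-\co_\phi(\cA_r)$ is a positive multiple of $\Gamma_r$.
\end{coro}

\begin{proof}
Apply (\ref{right}) to $\cF=\cA_r$. Here $\cB=\binom P{a_r}$, every $I(C)$ equals $I_r$, and $\cF_q=\{F:|F\cap(P-q)|\ge t+r-1\}\cong\cA_{r-1}$.
\end{proof}

\begin{lemma}\label{last}
Let $\mu\ge1$, and let $\cF$ be a left-compressed $\phi$-extremal family which is not a Frankl family. Then its largest break is $s=t+2r$ for some $r\in[k-t]$ which is not contracting. Moreover, $\cF$ has a break smaller than $s-2$.
\end{lemma}

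\begin{proof}
Take $r$ from Lemma \ref{exchange}(i), and put $a=t+r-1$. If $\cB=\binom Pa$, then Lemma \ref{structure}(ii) and left-compression show that all larger traces are full and all smaller traces are absent. This gives $\cF=\cA_r$. Hence $\cB\ne\binom Pa$, and in particular $r\ge1$.

The collection $\binom Pa$ is connected under exchanges of one point. So some $C=B-z$ with $B\in\cB$ has $v(C)<r+1$, that is, $I(C)\ne I_r$. If $r$ were contracting, the right side of (\ref{right}) would be positive, contrary to extremality.

There are partners $B,B'$, since otherwise all critical blocks could be added to $\cF$. We may assume $s-1\in B'$. We claim that some critical trace avoids $s-1$. If $s-1\in B$, choose $z\in P\setminus B$ and put $B''=B-(s-1)+z$. By left-compression $B''$ is not absent, and $|B''\cap B'|=t-1$. As $|Q|\ge2b_r$, the blocks of $B''$ and $B'$ contain two sets meeting in $t-1$ points. Thus $B''$ is critical by Lemma \ref{structure}(iii), which proves the claim.

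If $\cF$ had no break smaller than $s-2$, then $\cB$ would be invariant under all permutations of $[s-2]$. It meets both orbits of these permutations on $\binom Pa$, so we would have $\cB=\binom Pa$, a contradiction.
\end{proof}

\subsection{The smallest break}

Taking complements transfers Lemma \ref{structure} to the smallest break. It does not preserve $\co_\phi$, so the change of $\co_\phi$ has to be computed again.

\begin{lemma}\label{first}
Let $\tau\ge1$, and let $\cF$ be a left-compressed $\phi$-extremal family which is not a Frankl family. Then its smallest break is $t+2r-2$ for some $r\in[k-t]$ which is not expanding.
\end{lemma}

\begin{proof}
Let $\sigma$ be the smallest break. In this proof $P=[\sigma+1]$ and $Q=[\sigma+2,n]$, and traces are taken on $Q$. The block of $T\subseteq Q$ consists of the $k$-sets $F$ with $F\cap Q=T$. Full, absent and critical traces, and the family $\cF^\circ$, are defined as before.

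The map $F\mapsto\{n+1-z:z\in[n]\setminus F\}$ matches $t$-intersecting families of $k$-sets with $(\mu+1)$-intersecting families of $(n-k)$-sets. The image of $\cF$ is left-compressed and has largest break $n-\sigma$. Applying Lemma \ref{structure} to this image, we obtain the following.
\begin{itemize}
\item There is a critical trace. In the block of a critical trace, $\cF$ contains exactly the sets avoiding $\sigma+1$.
\item If $T$ is critical, then $T-z$ is full for $z\in T$, and $T+z$ is absent for $z\in Q\setminus T$.
\item Two sets whose traces $T,T'$ are not absent share at least $t$ points, unless $T,T'$ are critical and disjoint and $|T|+|T'|=|Q|-\mu$.
\end{itemize}

Let $\cT_b$ be the collection of critical traces of size $b$, and suppose $\cT_b\ne\emptyset$. Put
\[c=|Q|-b,\quad a=k-b,\quad r=|P|-a,\quad\alpha=\frac r{a+r},\quad N=\binom{a+r}a,\quad I=[1,r+1].\]
Then $a,r\ge1$. For $S=T-z$ with $z\in T\in\cT_b$, let $u$ and $v$ count the points $z'\in Q\setminus S$ for which $S+z'$ is full and critical, respectively. Put $J(S)=[r+u+1,r+u+v]\subseteq[r+1,M]$, and
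\[Y=\sum_{T\in\cT_b}\sum_{z\in T}m(J(T-z)),\qquad Y'=\sum_{T\in\cT_b}\sum_{z\in T}y(J(T-z)).\]
The blocks of $\cT_b$ affect the sets $C\cup T$ with $C\in\binom P{a-1}$ and the sets $B\cup S$ with $B\in\binom Pa$. In $\cF^\circ$ these have codegrees $0$ and $r+u$. No such $S$ is critical, so the contributions of different sizes $b$ again add up.

Adding all blocks of $\cT_b$ to $\cF^\circ$ raises these codegrees to $r+1$ and $r+u+v$. Adding only the members of $\cF$ in them raises the codegrees to $r$ and $r+u+v$ for the sets avoiding $\sigma+1$, and leaves the others unchanged. As $\phi(r)=r\,m(I)-x(I)$, the respective gains are
\[U_b=N\big(|\cT_b|\,a\,m(I)+Y\big)>0,\qquad V_b=\alpha N\Big(|\cT_b|\,a\Big(m(I)-\frac{x(I)}r\Big)+Y\Big)\le\alpha U_b.\]

Suppose that $b'=|Q|-\mu-b$ differs from $b$. If $\cT_{b'}=\emptyset$, then $\cF$ can be enlarged. Otherwise $U_b,U_{b'}\le V_b+V_{b'}$ by extremality, which forces $\alpha+\alpha'\ge1$, where $\alpha'$ is the value of $\alpha$ for $b'$. But $\alpha+\alpha'=1-\tau/|P|<1$. Hence all critical traces have the same size $b$, and
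\[c=b+\mu,\qquad a=r+\tau,\qquad\sigma=t+2r-2.\]
If $\cT_b=\binom Qb$, then $\cF=\{F:|F\cap[\sigma]|\ge a\}=\cA_{r-1}$. So $\cT_b\ne\binom Qb$. It follows that $b\ge1$, whence $r\in[k-t]$ and $(a,b,c)=(a_r,b_r,c_r)$. It also follows, by connectivity, that $J(S)\ne J_r$ for some $S$.

For $q\in Q$, let $\cF^q$ consist of $\cF^\circ$ and the blocks of all critical traces containing $q$. This family is $t$-intersecting. In it, $B\cup S$ has codegree $r+u+v$ if $q\in S$, codegree $r+u+1$ if $S+q\in\cT_b$, and codegree $r+u$ otherwise. With $\beta=b/(b+c)$, the average gain of $\cF^q$ over $\cF^\circ$ is therefore
\[N\Big(\beta|\cT_b|\,a\,m(I)+\frac{(b-1)Y+(Y-Y')}{b+c}\Big).\]
Subtracting $V_b$, we obtain
\[\frac1{|Q|}\sum_{q\in Q}\co_\phi(\cF^q)-\co_\phi(\cF)=-\frac{aN}{(a+r)(b+c)}\sum_{T\in\cT_b}\sum_{z\in T}\Gamma_r\big(I_r,J(T-z)\big).\]
If $r$ were expanding, the right side would be positive, contrary to extremality.
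\end{proof}

The two lemmas reduce our theorems to inequalities for $\Gamma_r(I,J)$.

\begin{lemma}\label{criterion}
Let $\phi$ be admissible and $(\tau,\mu)\ne(0,0)$. Let $r_0\in[0,k-t+1]$, where $r_0=0$ if $\tau=0$, and $r_0=k-t+1$ if $\mu=0$. Suppose that every $r\in[k-t]$ with $r>r_0$ is contracting and every $r\in[k-t]$ with $r<r_0$ is expanding. Then every left-compressed $\phi$-extremal family is a Frankl family.
\end{lemma}

\begin{proof}
For $\tau=0$ use Lemma \ref{last}, and for $\mu=0$ use Lemma \ref{first}. Otherwise a counterexample has largest break $s\le t+2r_0$ by Lemma \ref{last}, and smallest break at least $t+2r_0-2\ge s-2$ by Lemma \ref{first}. This contradicts the last assertion of Lemma \ref{last}.
\end{proof}

\section{Proof of Theorem \ref{main1}}

With Corollary \ref{star} in view, we work with the functions
\[\phi(d)=\phi_\lambda(d)=d(d-1)+\frac\lambda k\,d,\qquad\lambda>0.\]
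They are admissible and strictly convex, and $\phi_k(d)=d^2$.

\subsection{Elementary inequalities}

For $I=[u+1,u+v]$, we have
\begin{equation}\label{quad}
m(I)=2u+v-1+\frac\lambda k,\qquad x(I)=y(I)=v-1<m(I).
\end{equation}
Write $a,b,c,\Delta$ for $a_r,b_r,c_r,\Delta_r$, and put $K=k-t+1=r+b$. By (\ref{Gamma}) and (\ref{quad}),
\begin{equation}\label{H}
ab\,\Gamma_r=H:=\Delta(\lambda+2rb+bc+ar)+bc(a+r)-ar(b+c).
\end{equation}
Substituting $a=r+\tau$ and $c=b+\mu$ gives
\[\frac H{rb}=\Big(\frac\mu b-\frac\tau r\Big)(\lambda+K^2+b\mu+r\tau)+(b+\mu)\Big(2+\frac\tau r\Big)-(r+\tau)\Big(2+\frac\mu b\Big).\]
Using $r/b=K/b-1$ and $b/r=K/r-1$, we find that $H/(rb)$ equals
\[g_\lambda(r):=\frac{\mu\big(\lambda+(K-1)(K+\tau)\big)}b-\frac{\tau\big(\lambda+(K-1)(K+\mu)\big)}r+2(b-r)+(\mu-\tau)(\mu+\tau+3).\]
Thus $\Gamma_r$ has the sign of $g_\lambda(r)$, and $g_k$ is the function $g$ of the introduction.

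\begin{lemma}\label{unimodal}
If $\tau,\mu\ge1$, then $g_\lambda$ is strictly increasing on $[k-t]$. If $\tau=0<\mu$, then $g_\lambda$ is positive. If $\mu=0<\tau$, then $g_\lambda$ is negative.
\end{lemma}

\begin{proof}
Let $\tau,\mu\ge1$ and $r<k-t$. Both numerators in $g_\lambda$ are at least $K^2-1$, so
\[g_\lambda(r+1)-g_\lambda(r)\ge(K^2-1)\Big(\frac1{b(b-1)}+\frac1{r(r+1)}\Big)-4\ge8-4>0.\]
Here we applied the convexity of $1/(z^2-\frac14)$ to the points $b-\frac12$ and $r+\frac12$, whose mean is $K/2$.

If $\tau=0<\mu$, then, as $K\ge2$,
\[g_\lambda(r)>\frac{K(K-1)}b+4b-2K\ge4\sqrt{K(K-1)}-2K>0.\]
The last case follows because interchanging $(\tau,r)$ with $(\mu,b)$ changes the sign of $g_\lambda$.
\end{proof}

\begin{lemma}\label{worst}
Let $\phi=\phi_\lambda$ and $r\in[k-t]$. If $\Gamma_r\ge0$, then $r$ is contracting. If $\Gamma_r\le0$, then $r$ is expanding.
\end{lemma}

\begin{proof}
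We first show that, for any positive integers $a,b,c,r$ and $\Delta=rc-ab$,
\begin{equation}\label{twosides}
\Delta\le-(b+c)\ \Longrightarrow\ H<0,\qquad\qquad\Delta\ge a+r\ \Longrightarrow\ H>0.
\end{equation}
Since $b(a+r)=r(b+c)-\Delta$, we have
\[H=\Delta\big(\lambda+2rb+(b-1)c+ar\big)+r(b+c)(c-a).\]
If $\Delta\le-(b+c)$, then $H<(b+c)\big(r(c-a)-(b-1)c\big)$. The last factor is clearly negative when $b>r$. It is also negative when $b\le r$, because $rc<ab$ then gives $c<a$. This proves the first implication. The substitution $(a,b,c,r)\mapsto(c,r,a,b)$ changes the signs of $\Delta$ and $H$, and gives the second.

Let $\Gamma_r\ge0$, so that $\Delta>-(b+c)$ by (\ref{twosides}). Let $I$ arise from $I_r$ by deleting its first $u$ and last $w$ points, where $u+w\ge1$. If $\Delta\ge b+c$, then $\Gamma_r(I,J_r)>0$ because $m(I)>x(I)$. Otherwise $|\Delta|<b+c$, and (\ref{quad}) gives
\[b\big(\Gamma_r(I,J_r)-\Gamma_r\big)=\Delta(u-w)+(b+c)(u+w)>0.\]

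Let $\Gamma_r\le0$, so that $\Delta<a+r$. Let $J$ arise from $J_r$ in the same way. If $\Delta\le-(a+r)$, then $\Gamma_r(I_r,J)<0$ because $m(J)>y(J)$. Otherwise $|\Delta|<a+r$, and
\[a\big(\Gamma_r(I_r,J)-\Gamma_r\big)=\Delta(u-w)-(a+r)(u+w)<0.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

The case $(t,n)=(1,2k)$ is contained in Theorem \ref{BL}, so assume $(\tau,\mu)\ne(0,0)$. We prove the theorem for every $\phi=\phi_\lambda$, with $g_\lambda$ in place of $g$ and $r^*$ defined accordingly.

\medskip
{\em Proof of the inequality.} By Lemma \ref{unimodal}, we have $\Gamma_r<0$ for $r\le r^*$ and $\Gamma_r\ge0$ for $r>r^*$. By Lemma \ref{worst}, the former indices are expanding and the latter are contracting. Moreover, $r^*=0$ if $\tau=0$, and $r^*=k-t$ if $\mu=0$. So Lemma \ref{criterion} applies, with $r_0=r^*$ if $\mu\ge1$ and $r_0=k-t+1$ if $\mu=0$. Every left-compressed extremal family is thus a Frankl family, and the inequality follows from Corollary \ref{compressed}.

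\medskip
{\em Proof of the uniqueness.} By Corollary \ref{compressed}, every extremal family is isomorphic to a Frankl family. By Corollary \ref{sign} and Lemma \ref{unimodal}, the sequence $\co_\phi(\cA_r)$ increases strictly up to $r=r^*$ and then decreases strictly. The only exception is that its terms at $r^*$ and $r^*+1$ coincide when $g_\lambda(r^*+1)=0$. \qed

\subsection{Proof of Corollary \ref{star}}

Put $b=k-t$ and $c=n-k-1$. For $r=1$, formula (\ref{H}) reads
\begin{equation}\label{g1}
b\,g_\lambda(1)=(c-tb)(\lambda+2b+bc+t)+tc(b-1)+b(c-t).
\end{equation}
The condition $n\ge(t+1)(k-t+1)$ means $c\ge tb$. In that case all three terms are non-negative, which proves (ii).

The first assertion of (i) follows from Theorem \ref{main1}. For the rest we use the majorant of Cao, Lu and Zhang \cite{CLZ}. Let $\kappa=(M^{p-1}-1)/(M-1)\ge1$ and $\lambda=k/\kappa\le k$. The convexity of $d^{p-1}$ gives
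\[d^p\le d+\kappa d(d-1)=\kappa\,\phi_\lambda(d)\qquad\text{for all integers }0\le d\le M,\]
with equality at the codegrees $0,1,M$ of the star. By (\ref{g1}), $g_\lambda(1)>0$ if $c>tb$, and $g_\lambda(1)\ge g(1)$ if $c\le tb$. Hence (i) follows from the version of Theorem \ref{main1} proved above for $\phi_\lambda$.

For $\lambda=k$, the right side of (\ref{g1}) is a quadratic polynomial in $c$ with positive leading coefficient and negative constant term. So it has exactly one positive root. Its values at $c=tb-t-1$ and $c=tb-t$ are
\[-(t+1)\big((t+3)b+t\big)\qquad\text{and}\qquad t\big(b^2-(t+5)b-t\big).\]
The first is negative, and the second is positive for $b\ge t+6$. Since $c=tb-t$ means $n=(t+1)(k-t)+1$, this proves (iii). \qed

\section{Proof of Theorem \ref{main2}}

In our notation, the hypothesis of Theorem \ref{main2} is
\begin{equation}\label{range}
\mu\ge12\qquad\text{or}\qquad\mu\ge\max\{1,\tau(k-t)\}.
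\end{equation}
We assume it throughout this section. Note that $\Delta_1=\mu-\tau(k-t)$ and $\Delta_{r+1}-\Delta_r=\tau+\mu>0$.

Lemmas \ref{unimodal} and \ref{worst} rely on $\phi$ being quadratic. For a general $\phi$, we first raise the function as far as possible without changing the proposed bound. A \emph{corner} of an admissible function is a point $j\in[M-1]$ with $\delta_j<\delta_{j+1}$.

\begin{lemma}\label{majorant}
Let $\phi$ be admissible and $\Lambda=\max_r\co_\phi(\cA_r)$. There is an admissible $\psi\ge\phi$ with $\max_r\co_\psi(\cA_r)=\Lambda$ such that every corner $j$ of $\psi$ satisfies $j\le k-t+1$ and $\co_\psi(\cA_{j-1})=\Lambda$.
\end{lemma}

\begin{proof}
Consider the convex functions $\psi\ge\phi$ on $[0,M]$ which agree with $\phi$ at $0$ and $M$ and satisfy $\co_\psi(\cA_r)\le\Lambda$ for all $r$. They form a non-empty compact set. Choose one that maximizes $\sum_j\psi(j)$. It is admissible because $\psi(1)\ge\phi(1)>0$.

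If $j$ is a corner, then a small increase of $\psi(j)$ preserves convexity. It must therefore violate one of the constraints $\co_\psi(\cA_r)\le\Lambda$. The codegrees of $\cA_r$ lie in $\{0,r+1,M\}$, so this constraint has $r=j-1$, and it holds with equality for $\psi$.
\end{proof}

\subsection{Elementary inequalities}

In this subsection the admissible function is arbitrary. For $r\in[k-t]$, write
\[m_r=m(I_r),\quad x_r=x(I_r),\quad L_r=m(J_r),\quad\rho_r=1+\frac{\Delta_r}{a_r+r},\quad\theta_r=1+\frac{\Delta_r}{b_r+c_r}.\]
We have
\begin{equation}\label{basic}
m_r+x_r=\delta_{r+1}\le L_r,\qquad rm_r-x_r=\delta_1+\dots+\delta_r>0,
\end{equation}
and
\begin{equation}\label{ident}
r(b_r+c_r)=\Delta_r+b_r(a_r+r).
\end{equation}
Definition (\ref{Gamma}) can be rewritten as
\begin{equation}\label{Gamma2}
\Gamma_r(I,J)=\frac{a_r+r}{a_r}\big(\rho_r\,m(J)-\delta_{\min J}\big)+\frac{b_r+c_r}{b_r}\big(\theta_r\,m(I)-\delta_{\max I}\big).
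\end{equation}
If $\rho_r\le0$, then $\Delta_r<0$ and $\theta_r<1$. Consequently,
\begin{equation}\label{rho}
\rho_r\le0\ \Longrightarrow\ \Gamma_r(I,J)<0\ \text{ for all }I,J.
\end{equation}

Now fix $1\le i<j\le k-t$, and put $h=j-i$ and $\gamma=\delta_{j+1}-\delta_{i+1}\ge0$. Since
\[(j+1)(m_j-m_i)=\sum_{l=i+2}^{j+1}(\delta_l-m_i),\qquad(c_i+1)(L_j-L_i)=\sum_{l=i+1}^{j}(L_j-\delta_l),\]
we have
\begin{equation}\label{means}
\gamma\le(j+1)(m_j-m_i)\le h(x_i+\gamma),\qquad0\le L_j-L_i\le\frac h{c_i}L_j.
\end{equation}
The next lemma passes from $\Gamma_i$ to $\Gamma_j$ in three steps.

\begin{lemma}\label{steps}
We have
\begin{align}
\Gamma_i(I_i,J_j)-\Gamma_i&=\frac{a_i+i}{a_i}\big(\rho_i(L_j-L_i)-\gamma\big),\label{s1}\\
\Gamma_j(I_i,J_j)-\Gamma_i(I_i,J_j)&>\frac{h\tau(a_j+c_j)}{a_ia_j}\,L_j,\label{s2}\\
\Gamma_j-\Gamma_j(I_i,J_j)&=\frac{b_j+c_j}{b_j}\big(\theta_j(m_j-m_i)-\gamma\big).\label{s3}
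\end{align}
\end{lemma}

\begin{proof}
The two identities follow from (\ref{Gamma2}). For $i\le r\le j$, definition (\ref{Gamma}) gives
\[\Gamma_r(I_i,J_j)=\Big(\tau+\mu-\frac{\tau(k+\mu)}{a_r}\Big)L_j+\Big(2-\frac\tau{a_r}\Big)y(J_j)+\frac\mu{b_r}(rm_i-x_i)-\tau m_i-2x_i.\]
As $k+\mu=a_j+c_j$, the first term grows by exactly the right side of (\ref{s2}) when $r$ goes from $i$ to $j$. The second term does not decrease. The third increases strictly, by (\ref{basic}) and $\mu\ge1$.
\end{proof}

\begin{lemma}\label{down}
Suppose that $\Delta_j>0$, that $\Gamma_i\ge0$, and that $\gamma=0$ or $\Gamma_j\ge0$. If $(\tau,\mu)=(0,1)$, suppose also that $i=1$. Then $\Gamma_j(I_i,J_j)>0$.
\end{lemma}

\begin{proof}
Scale the function so that $L_j=1$. Write $a,b,c,\Delta$ for $a_j,b_j,c_j,\Delta_j$, and put $w=\tau/(a+j)$. Thus
\[1-w=\frac{2j}{a+j},\qquad1+w=\frac{2a}{a+j}.\]
Assume that $\Gamma_j(I_i,J_j)\le0$. By (\ref{rho}) we have $\rho_i>0$, so (\ref{s1}) gives $\Gamma_i(I_i,J_j)\ge-\frac{a_i+i}{a_i}\gamma$. Then (\ref{s2}) yields
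\begin{equation}\label{gammalow}
\gamma>\frac{h\tau(a+c)}{a(a_i+i)}\ge hw\,\frac{a+c}a\ge w.
\end{equation}
In particular $\gamma>0$, and hence $\Gamma_j\ge0$. By (\ref{basic}) and (\ref{gammalow}),
\[x_i<\frac i{i+1}\,\delta_{i+1}\le\frac i{i+1}(1-\gamma)<\frac i{i+1}\cdot\frac{2j}{a+j}.\]
On the other hand, $m_i\ge x_i/j$ and (\ref{ident}) give
\[0\ge\Gamma_j(I_i,J_j)\ge\frac\Delta a+\frac\Delta b\cdot\frac{x_i}j-\frac{b+c}b\,x_i=\frac\Delta a-\frac{a+j}j\,x_i.\]
Therefore
\begin{equation}\label{Delta}
\frac\Delta a<\frac{2i}{i+1}<2.
\end{equation}
By (\ref{range}), one of the following three cases occurs.

\medskip
{\bf Case I}. $\tau=0$. Here $\Delta/a=\mu$. So (\ref{Delta}) forces $\mu=1$ and $i\ge2$, which was excluded.

\medskip
{\bf Case II}. $\tau\ge1$ and $\mu\ge\tau(k-t)$. Then $\Delta_1\ge0$ and $\tau+\mu\ge\tau(j+1)\ge a$. Hence $\Delta/a\ge j-1\ge i\ge\frac{2i}{i+1}$, contrary to (\ref{Delta}).

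\medskip
{\bf Case III}. $\mu\ge12$. The left side of (\ref{s3}) is non-negative, and $x_i+\gamma\le\delta_{j+1}\le1$. So (\ref{means}) gives $\gamma\le h\theta_j/(j+1)$. Comparing this with (\ref{gammalow}) and using $jc>ab$, we get
\[\theta_j>w(j+1)\frac{a+c}a\ge w(j+1+b).\]
By (\ref{ident}) and $\Delta<2a=(1+w)(a+j)$,
\[\theta_j=1+\frac{j\Delta}{\Delta+b(a+j)}<1+j\,\frac{1+w}{1+w+b}.\]
If $w(w+b)\ge1$, then $w(1+b)\ge1$ and $w\ge\frac{1+w}{1+w+b}$, so the last two displays contradict each other. Hence $w(w+b)<1$.

However, $j\mu-b\tau=\Delta<2(j+\tau)$ gives $\tau(b+2)>10j$, and so $w=\frac\tau{\tau+2j}>\frac5{b+7}$. For $b=1$ this yields $w(w+b)>\frac{65}{64}$, and for $b\ge2$ it yields $wb>\frac{10}9$. This is a contradiction.
\end{proof}

\begin{lemma}\label{up}
Suppose that $\Delta_i<0$, that $\Gamma_j\le0$, and that $\gamma=0$ or $\Gamma_i\le0$. Then $\Gamma_i(I_i,J_j)<0$.
\end{lemma}

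\begin{proof}
As $\Delta_1\le\Delta_i<0$, condition (\ref{range}) gives $\mu\ge12$. Scale so that $L_j=1$. This time write $a,b,c,\rho$ for $a_i,b_i,c_i,\rho_i$, and put $\alpha=i/(a+i)$ and $\beta=b/(b+c)$. Then $b=b_j+h\ge h+1\ge2$, and
\begin{equation}\label{ab}
\beta-\alpha=\frac{1-\rho}{b+c}>0,\qquad\alpha=\frac{b-1+\rho}{b+c}.
\end{equation}
Assume that $\Gamma_i(I_i,J_j)\ge0$. Then $0<\rho<1$ by (\ref{rho}). We claim that
\begin{equation}\label{small}
\gamma\le\frac{h\rho}c\qquad\text{and}\qquad x_i\le\beta\rho.
\end{equation}
The first inequality is trivial if $\gamma=0$, and it follows from (\ref{s1}) and (\ref{means}) if $\Gamma_i\le0$. For the second, $\theta_i<1$, $\delta_{j+1}\ge x_i$ and (\ref{Gamma2}) give
\[0\le\Gamma_i(I_i,J_j)\le\frac{\rho-x_i}{1-\alpha}-\frac{x_i}\beta.\]
Thus $\beta\rho\ge(\beta+1-\alpha)x_i\ge x_i$, as claimed.

Put
\[\xi=(j+1)(m_j-m_i)-\gamma,\qquad\omega=\frac{a_j+j}{j+1}-\frac{b_j+c_j}{b_j}.\]
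Identity (\ref{ident}) shows that $\frac{b_j+c_j}{b_j}\theta_j=-(j+1)\omega$. By (\ref{s2}), (\ref{s3}) and $\Gamma_j\le0$,
\begin{equation}\label{key}
\frac{h\tau}a<\Gamma_j(I_i,J_j)-\Gamma_j=\frac{a_j+j}{j+1}\,\gamma+\omega\xi.
\end{equation}
From (\ref{means}) and (\ref{small}) we obtain
\[0\le\xi\le hx_i+(h-1)\gamma\le\frac{2bh\rho}c.\]
Moreover, $\frac{a_j+j}{j+1}\le2+\frac\tau i=\frac1\alpha$ and $\frac{b_j+c_j}{b_j}\ge2+\frac\mu b=\frac1\beta$. By (\ref{ab}), it follows that $\omega\le\frac1\alpha-\frac1\beta=\frac{1-\rho}{\alpha b}$. Substituting these estimates into (\ref{key}) gives
\[\frac\tau a<\frac{\rho+2\rho(1-\rho)}{\alpha c}=\frac{b+c}c\cdot\frac{\rho(3-2\rho)}{b-1+\rho}.\]
Now $\rho(3-2\rho)\le\frac34(1+\rho)$, because $8\rho^2-9\rho+3>0$. Also $b-1+\rho\ge\frac b2(1+\rho)$, because $(b-2)(1-\rho)\ge0$. Finally, $\Delta_i=a\mu-c\tau<0$. Hence
\[\mu<\frac{c\tau}a<\frac{3(2b+\mu)}{2b}\le3+\frac34\mu,\]
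which contradicts $\mu\ge12$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Subtracting a constant, we may assume $\phi(0)=0$. It suffices to treat strictly increasing, strictly convex $\phi$. Indeed, the general inequality follows by applying this case to $\phi(d)+\varepsilon d^2$ and letting $\varepsilon\to0^+$.

Take $\psi$ and $\Lambda$ from Lemma \ref{majorant}. From now on $\delta_j$, $m$, $x$, $y$ and $\Gamma$ refer to $\psi$. By Corollary \ref{sign}, every corner $l$ satisfies
\begin{equation}\label{corner}
l\le k-t+1,\qquad\Gamma_l\ge0\ \text{ if }l\le k-t,\qquad\Gamma_{l-1}\le0\ \text{ if }l\ge2.
\end{equation}

We first check that, if $\tau=0$, there is no corner $l\ge2$. Otherwise take the smallest one and put $r=l-1$. Then $\delta_2=\dots=\delta_{r+1}$, so $x_r=(\delta_2-\delta_1)/(r+1)<L_r/2$. Hence
\[\Gamma_r=\mu L_r+2y(J_r)+\frac\mu{b_r}(rm_r-x_r)-2x_r>0,\]
contrary to (\ref{corner}). Thus the last hypothesis of Lemma \ref{down} holds whenever $i$ is a corner.

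\medskip
{\bf Claim 1.} {\em If $j\in[k-t]$ and $\Delta_j>0$, then $j$ is contracting.}

\medskip
Let $I\subseteq I_j$ be an interval. If there is no corner smaller than $\max I$, then $x(I)=0$, and $\Gamma_j(I,J_j)>0$ by (\ref{Gamma}). Otherwise let $i$ be the largest such corner. Then $i\le j$, $\Gamma_i\ge0$ by (\ref{corner}), and $\delta_i<\delta_{i+1}=\delta_{\max I}$. It follows that
\[m(I)\ge m([1,\max I])\ge m(I_i),\]
with equality throughout only if $I=I_i$. As $\theta_j>0$, formula (\ref{Gamma2}) gives
\begin{equation}\label{reduce1}
\Gamma_j(I,J_j)\ge\Gamma_j(I_i,J_j),\quad\text{with equality only if }I=I_i.
\end{equation}

First take $I=I_j$. If a corner $i$ as above exists, then either $i=j$, or Lemma \ref{down} applies with $\gamma=0$. In every case we conclude that $\Gamma_j\ge0$.

Now let $I\ne I_j$. If $i=j$, then (\ref{reduce1}) gives $\Gamma_j(I,J_j)>\Gamma_j\ge0$. If $i<j$, then Lemma \ref{down} applies because $\Gamma_j\ge0$, and again $\Gamma_j(I,J_j)>0$. This proves Claim 1.

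\medskip
{\bf Claim 2.} {\em If $i\in[k-t]$ and $\Delta_i<0$, then $i$ is expanding.}

\medskip
By (\ref{rho}), we may assume $\rho_i>0$. Let $J\subseteq J_i$ be an interval. If no corner is at least $\min J$, then $y(J)=0$, and $\Gamma_i(I_i,J)<0$ by (\ref{Gamma}). Otherwise let $j+1$ be the smallest such corner. Then $i\le j\le k-t$ and $\Gamma_j\le0$ by (\ref{corner}), and $\delta_{\min J}=\delta_{j+1}<\delta_{j+2}$. It follows that
\[m(J)\le m([\min J,M])\le m(J_j),\]
with equality throughout only if $J=J_j$. By (\ref{Gamma2}),
\begin{equation}\label{reduce2}
\Gamma_i(I_i,J)\le\Gamma_i(I_i,J_j),\quad\text{with equality only if }J=J_j.
\end{equation}

First take $J=J_i$. If a corner $j+1$ as above exists, then either $j=i$, or Lemma \ref{up} applies with $\gamma=0$. In every case $\Gamma_i\le0$.

Now let $J\ne J_i$. If $j=i$, then (\ref{reduce2}) gives $\Gamma_i(I_i,J)<\Gamma_i\le0$. If $j>i$, then Lemma \ref{up} applies because $\Gamma_i\le0$, and again $\Gamma_i(I_i,J)<0$. This proves Claim 2.

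\medskip
{\em Proof of the inequality.} Let $r_0$ be the number of $r\in[k-t]$ with $\Delta_r\le0$. Then $r_0=0$ if $\tau=0$. Since $\Delta_r$ is strictly increasing and $\mu\ge1$, the two claims show that Lemma \ref{criterion} applies to $\psi$. Hence every left-compressed $\psi$-extremal family is a Frankl family. By Corollary \ref{compressed}, every $t$-intersecting $\cF$ satisfies
\[\co_\phi(\cF)\le\co_\psi(\cF)\le\Lambda=\max_r\co_\phi(\cA_r).\]

{\em Proof of the uniqueness.} The last display shows that every $\phi$-extremal family is $\psi$-extremal. So every left-compressed $\phi$-extremal family is a Frankl family. As $\phi$ is strictly convex, Corollary \ref{compressed} completes the proof. \qed

\section{Concluding remarks}

We have determined the extremal $t$-intersecting families in $\ell_2$-norm for all parameters. For general convex functions, Theorem \ref{main2} leaves out some values of $n$ with $2k-t<n\le2k-t+12$. We expect the same answer there.

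\begin{con}
Let $1\le t<k$ and $n>2k-t$, and let $\phi$ be non-decreasing and convex. Then every $t$-intersecting family $\cF\subseteq\binom{[n]}k$ satisfies $\co_\phi(\cF)\le\max_r\co_\phi(\cA_r)$.
\end{con}

The condition $\mu\ge12$ enters only through Lemmas \ref{down} and \ref{up}. These lemmas use the signs of $\Gamma_r$ at just two indices, whereas the majorant satisfies (\ref{corner}) at all of its corners. Using more of this information may lower the constant.

\end{document}
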